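\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\bZ}{{\bf Z}}
\newcommand{\bQ}{{\bf Q}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bQl}{{\bf Q}_{\ell}}
\newcommand{\bZl}{{\bf Z}_{\ell}}
\newcommand{\bQp}{{\bf Q}_p}
\newcommand{\bZp}{{\bf Z}_p}
\newcommand{\bCp}{{\bf C}_p}
\newcommand{\Zh}{\widehat{\bf Z}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\Lh}{\widehat{L^*}}
\newcommand{\Xb}{{\overline X}}
\newcommand{\Yb}{{\overline Y}}
\newcommand{\Kb}{{\overline K}}
\newcommand{\kb}{{\overline k}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cO}{{\cal O}}
\newcommand{\gr}{{\rm gr}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Alb}{{\rm Alb}}
\newcommand{\Gal}{{\rm Gal}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

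\begin{document}
\title{On the period lattices of $p$-adic intermediate Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Raskind and Xarles attached rigid analytic tori and Abel-Jacobi
mappings to varieties with totally degenerate reduction over a
$p$-adic field. We give a simpler proof of their theorem. The period
lattice does not have to be built from the geometry: once the
cocharacter group is fixed, it is the kernel of a Kummer map. This
removes both the integrality theorem for the periods and the
Bloch-Kato description of the points of an analytic torus. We also
repair the identification of the first and last tori with the Picard
and Albanese varieties.
\end{abstract}

AMS classification: 14K30 (primary), 14F20 and 14G22 (secondary)
\parindent=0cm
\parskip=5pt

\section*{Introduction}

Let $K$ be a finite extension of $\bQp$ and $C=\bG_m/q^{\bZ}$ a Tate
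elliptic curve over $K$. The full Tate module $T(C)=\varprojlim C[n]$
is an extension
$$0\to\Zh(1)\to T(C)\to\Zh\to 0,$$
and the curve can be read off from it. Indeed, the composite
$$K^*\to H^1(K,\Zh(1))\to H^1(K,T(C))$$
has kernel $q^{\bZ}$, so its image is $C(K)$. We show here that the
same recipe produces the $p$-adic intermediate Jacobians of Raskind
and Xarles [RX2].

Let $X$ be a smooth, projective, geometrically connected $K$-variety
of dimension $d$, with a fixed totally degenerate model (\S 1.2), and
let $1\le j\le d$. Put
$$V_\ell=H^{2j-1}(\Xb,\bQl(j)),\qquad
H_\ell=H^{2j-1}(\Xb,\bZl(j))/tors,\qquad H=\prod_\ell H_\ell .$$
Each $V_\ell$ has a decreasing filtration $F^\bullet$ whose $r$-th
graded quotient becomes a sum of copies of $\bQl(r)$ over a finite
extension of $K$. This is the monodromy filtration, with
$F^r=M_{1-2r}$ in the notation of [RX2], and it induces a filtration
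on $H$. Write $CH^j(X)_{hom}$ for the group of cycle classes that
vanish in every $H^{2j}(\Xb,\bZl(j))$, and
$cl:CH^j(X)_{hom}\to H^1(K,V_p)$ for the \'etale Abel-Jacobi map. We
prove the main result of [RX2] in the following form.

\begin{theorem}
There is a rigid analytic torus $J^j(X)$ over $K$ with these
properties.
\begin{itemize}
\item[a)] Its dimension is $h^{j,j-1}=\dim H^j(X,\Omega^{j-1}_X)$, and
its Tate module is $F^0H/F^2H$.
\item[b)] For $z\in CH^j(X)_{hom}$, the class $cl(z)$ lies in the
subspace $H^1(K,F^0V_p)$. Its image in $H^1(K,F^0V_p/F^2V_p)$ is the
Kummer class of a unique element of $J^j(X)(K)\otimes\bQ$. This
defines a homomorphism
$$\alpha_j:CH^j(X)_{hom}\to J^j(X)(K)\otimes\bQ .$$
\item[c)] $J^1(X)=\Pic^0(X)$ and $J^d(X)=\Alb(X)$, and $\alpha_1$,
$\alpha_d$ are given by the classical Abel-Jacobi mappings.
\end{itemize}
\end{theorem}

In [RX2], the cocharacter group and the period lattice are both taken
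from the special fibre. The periods are constructed one prime at a
time, by pushing and pulling extensions along several isogenies and
then rescaling them. The central step (loc.\ cit., Lemma 5 and
Proposition 6) is to show that their valuations, including the
$p$-adic ones, are given by a single integer matrix. Only then do the
periods lie in $K^*$ and not merely in its completion. The Abel-Jacobi
mapping further requires the Bloch-Kato isomorphism
$J(K)\cong H^1_g(K,T(J))$, extended to analytic tori (loc.\ cit.,
Lemma 11).

We take only the cocharacter group from the special fibre, and we
define the period lattice as a kernel. The periods are then points of
the algebraic torus by definition, so nothing has to be normalized or
matched between different primes. At $p$ we need to know that the
valuation of the extension class is injective, but we never compute
it. The points of $J^j(X)$ form a subgroup of Galois cohomology by
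construction, so the Bloch-Kato isomorphism is not needed either.
Finally, we obtain the Tate module exactly, and not just up to
isogeny. Our torus is isogenous to that of [RX2] (Remark 6).

No result proved in [RX2] is assumed. Like that paper, we rely on
theorems of Rapoport-Zink, Mokrane, Guill\'en-Navarro Aznar, Gabber,
Hyodo, Tsuji and Faltings, which are stated below. Proposition 2
rederives from them the part of [RX1] that we need. The subquotient
$F^0/F^2$, its rational structure, and the use of Kummer classes and
of $cl$ are all due to Raskind and Xarles. The description of Tate
modules by Kummer theory goes back to Tate and Raynaud [Ray2].
Lemma 9 is a case of the known comparison between the local conditions
of Greenberg [Gr] and of Bloch-Kato (see [Fl], [Po]), for which we give
a direct proof. The line bundles of \S 4.2 are those used by Hartl and
L\"utkebohmert [HL].

Part c) needs a new argument. In ([RX2], Remark 10(ii)) it is derived
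from the assertion that the Tate module determines an analytic torus
up to isogeny, and this assertion is false (Remark 12; compare [GL]).
The same remark derives from it that the isogeny class of $J^j(X)$ is
independent of the model. That additional statement is not part of
Theorem 1, and we obtain it only for $j=1$ and $j=d$.

The background is collected in \S 1. Parts a), b) and c) of the
theorem are proved in \S\S 2, 3 and 4 respectively.

\section{Notation and Preliminaries}

\subsection{Notation}

We write $k$ for the residue field of $K$ and $G=\Gal(\Kb/K)$. A bar
denotes base change to $\Kb$ or $\kb$. For a finite extension $L/K$,
with Galois group $G_L\subset G$ and uniformizer $\pi$, we have
\begin{equation}\label{units}
L^*=\cO_L^*\times\pi^{\bZ}\ \subset\
\cO_L^*\times\pi^{\Zh}=\Lh=H^1(L,\Zh(1)).
\end{equation}
Let $v:\Lh\to\Zh$ be the valuation.

Let $A$ be a free abelian group of finite rank on which $G$ acts
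through a finite quotient. Put $\Ah=A\otimes\Zh$, and let
$A\otimes\bG_m$ be the $K$-torus with cocharacter group $A$. A {\it
lattice} is a $G$-stable subgroup $\Lambda\subset A\otimes\Kb^*$ that
the valuation maps isomorphically onto a full lattice of
$A\otimes\bQ$. The rigid analytic quotients
$J=(A\otimes\bG_m)/\Lambda$ are the {\it analytic tori}. Extracting
roots of the elements of $\Lambda$ gives an exact sequence
\begin{equation}\label{tate}
0\to\Ah(1)\to T(J)\to\Lambda\otimes\Zh\to 0 .
\end{equation}
If $G_L$ fixes $A$ and $\Lambda$, its connecting map
$\Lambda\otimes\Zh\to A\otimes\Lh$ extends the inclusion of $\Lambda$
in $A\otimes L^*$.

We use three standard facts about extensions of $\bQp$ by $\bQp(r)$
over $L$ ([BK], Example 3.9). For $r<0$, the de Rham extensions split.
For $r=0$, they are the unramified ones. For $r=1$, the Kummer classes
of units are crystalline.

\subsection{Totally degenerate models}

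Let $\cX$ be a proper, strictly semi-stable model of $X$ over $\cO_K$.
Let $Y=\bigcup Y_i$ be its special fibre and
$Y_I=\bigcap_{i\in I}Y_i$ its strata, of dimension $d_I$. Following
([RX1], Definition 1), we call $\cX$ {\it totally degenerate} if $Y$
is projective, with hyperplane class $\xi$, and the following hold.
\begin{itemize}
\item[a)] The groups $CH^i(\Yb_I)$ are finitely generated. If
$2i\le d_I$ and $x\ne0$ in $CH^i(\Yb_I)\otimes\bQ$ is killed by
$\xi^{d_I-2i+1}$, then $(-1)^i\deg(x^2\xi^{d_I-2i})>0$.
\item[b)] For $\ell\ne p$, the cycle map identifies
$CH^*(\Yb_I)\otimes\bZl$ with the whole $\ell$-adic cohomology of
$\Yb_I$, modulo torsion.
\item[c)] The same holds for $CH^*(\Yb_I)\otimes W(\kb)$ and
crystalline cohomology.
\item[d)] $Y$ is ordinary: the sheaves $B\omega^s$ of exact
logarithmic forms on $\Yb$ have no cohomology.
\end{itemize}
We fix such a model from now on.

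\subsection{Chow complexes and cohomology}

Let $\Yb^{(m)}$ be the disjoint union of the $\Yb_I$ with $|I|=m$. The
groups
$$C^i_q=\bigoplus_{s\ge\max\{0,i\}}CH^{i+q-s}(\Yb^{(2s-i+1)})$$
form a complex in $i$, whose differential is made of the alternating
sums of restriction and Gysin maps ([RX1], \S 3). Its cohomology
groups $T^i_q$ are finitely generated, and $G$ acts on them through a
finite unramified quotient. The identity maps between equal summands
induce $N:T^i_q\to T^{i+2}_{q-1}$. Let $D^n$ be the $n$-th
log-crystalline cohomology group of $\Yb$ with $p$ inverted, with its
Frobenius $\varphi$ and monodromy operator. We quote the following
results.

\begin{itemize}
\item[(A)] ([RZ], Satz 2.10; [Sa], \S 2; [Mo], \S 3; [Na].) For
$\ell\ne p$, a filtration on the complex of nearby cycles gives a
$G$-equivariant spectral sequence
$$E_1^{i,m}=\bigoplus_{s\ge\max\{0,i\}}
H^{m+2i-2s}(\Yb^{(2s-i+1)},\bZl(i-s))\Rightarrow H^{i+m}(\Xb,\bZl).$$
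Its differential $d_1$ and the monodromy operator are given by the
same formulas as the differential and the map $N$ above. There is an
analogous sequence in crystalline cohomology, compatible with
$\varphi$ and converging to $D^{i+m}$.

\item[(B)] ([GN], Proposition 2.9 and Th\'eor\`eme 5.2; [BGS],
Theorem 2.) If the Chow groups of the strata satisfy the hard
Lefschetz and Hodge index theorems, then
$N:T^{-1}_j\otimes\bQ\to T^1_{j-1}\otimes\bQ$ is bijective. The
hypothesis holds here by a), b) and the $\ell$-adic hard Lefschetz
theorem.

\item[(C)] ([H]; [I], \S 2.) For $Y$ ordinary, the vanishing cycles
spectral sequence gives an increasing $G$-stable filtration on
$H^n(\Xb,\bQp)$. The map taking symbols to logarithmic forms
identifies its $q$-th graded quotient with
$H^{n-q}(\Yb,W\omega^q_{\log})\otimes\bQp(-q)$. The inclusion of
$W\omega^q_{\log}$ in the de Rham-Witt complex identifies
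$H^{n-q}(\Yb,W\omega^q_{\log})\otimes\bQp$ with $(D^n)^{\varphi=p^q}$.

\item[(D)] ([Tsu], Theorem 0.2.) The representation $H^n(\Xb,\bQp)$ is
semi-stable. After extension of scalars to $W(\kb)[1/p]$, its
$(\varphi,N)$-module $D_{st}$ is $D^n$. The multiplicity of $\bCp(-q)$
in its Hodge-Tate decomposition is $\dim H^{n-q}(X,\Omega^q_X)$.
\end{itemize}

\begin{proposition}
For every prime $\ell$, the space $V_\ell$ has a $G$-stable decreasing
filtration $F^\bullet$ with canonical $G$-isomorphisms
$$c_\ell:T^{2r-1}_{j-r}\otimes\bQl(r)\to\gr^rV_\ell .$$
For almost all $\ell$, these identify $T^{2r-1}_{j-r}\otimes\bZl(r)$
with $\gr^rH_\ell$. The rank of $T^1_{j-1}$ is $h^{j,j-1}$.
\end{proposition}

{\bf Proof}: Let $\ell\ne p$ and tensor (A) with $\bQ$. By b), the odd
rows vanish and $E_2^{i,2q}=T^i_q\otimes\bQl(-q)$. Different rows have
different Tate twists, so the sequence degenerates at $E_2$. This
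gives $F^\bullet$ and $c_\ell$. For almost all $\ell$, the groups
$CH^*(\Yb_I)$ and $T^i_q$ have no $\ell$-torsion, and by Gabber's
theorem [Ga] neither does $H^*(\Yb_I,\bZl)$. For these $\ell$ the
integral $E_2$-terms are the free modules $T^i_q\otimes\bZl(-q)$, so
the sequence degenerates integrally.

In the crystalline sequence, row $2q$ has slope $q$ by c), so it
degenerates too. The part of slope $q$ in $D^n$ is therefore
\begin{equation}\label{slope}
T^{n-2q}_q\otimes W(\kb)[1/p](-q).
\end{equation}
Thus $(D^n)^{\varphi=p^q}=T^{n-2q}_q\otimes\bQp$, and (C) with
$n=2j-1$, $q=j-r$ gives $F^\bullet$ and $c_p$. Finally,
$\dim\gr^1V_p$ is the multiplicity of $\bCp(1)$ in $V_p\otimes\bCp$,
which is $h^{j,j-1}$ by (D). \hfill$\square$

The filtration is intrinsic: $F^rV_\ell$ is the largest
subrepresentation whose constituents all have Tate twist at least $r$.

\section{The Intermediate Jacobians}

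In this section we build an analytic torus from a Galois module, and
then apply the construction to $F^0H/F^2H$. Consider an exact sequence
of continuous $G$-modules
\begin{equation}\label{ext}
0\to\Ah(1)\to E\to B\to 0,
\end{equation}
with $A$ as in \S 1.1 and $B$ free of finite rank over $\Zh$. Suppose
that $G_L$ acts trivially on $A$ and $B$ for some finite Galois
extension $L/K$. Let
$$\delta:B\to H^1(L,\Ah(1))=A\otimes\Lh,\qquad
\nu=v\circ\delta:B\to\Ah$$
be the connecting map and its valuation, and put
$$\Lambda=\ker\,[A\otimes L^*\to H^1(L,E)].$$

\begin{proposition}
Suppose that $\nu$ is injective with finite cokernel.
\begin{itemize}
\item[(i)] $\Lambda$ is a lattice, so that $J=(A\otimes\bG_m)/\Lambda$
is an analytic torus over $K$.
\item[(ii)] The identity of $\Ah(1)$ extends uniquely to an
isomorphism of $G$-modules $T(J)\cong E$.
\item[(iii)] The Kummer map identifies $J(L)$ with the image of
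$H^1(L,\Ah(1))$ in $H^1(L,E)$.
\item[(iv)] If (\ref{ext}) is the sequence (\ref{tate}) of an analytic
torus $(A\otimes\bG_m)/\Lambda'$, then $\Lambda=\Lambda'$.
\end{itemize}
\end{proposition}

{\bf Proof}: (i) The kernel of $A\otimes\Lh\to H^1(L,E)$ is
$\delta(B)$. By hypothesis, $v$ maps it isomorphically onto an open
subgroup $U$ of $\Ah$. By (\ref{units}) we have
$A\otimes L^*=v^{-1}(A)$. Hence $v$ maps
$\Lambda=\delta(B)\cap v^{-1}(A)$ isomorphically onto $U\cap A$, which
has finite index in $A$. As the kernel of an equivariant map,
$\Lambda$ is $G$-stable.

(ii) Since $(U\cap A)\otimes\Zh=U$, we have
$\Lambda\otimes\Zh=\delta(B)\cong B$. Under this identification,
(\ref{tate}) and (\ref{ext}) have the same connecting map, so they are
isomorphic extensions of $G_L$-modules. Two $G_L$-isomorphisms that
extend the identity of $\Ah(1)$ differ by a map from
$\Lambda\otimes\Zh$ to $E^{G_L}\cong\ker\delta=0$. So the isomorphism
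is unique. It therefore equals its conjugates under $G$.

(iii) We have $J(L)=(A\otimes L^*)/\Lambda$ because
$H^1(L,\Lambda)=0$, and the Kummer map of $J$ is induced by that of
$A\otimes\bG_m$. It is injective by the definition of $\Lambda$. It
has the stated image because $A+U=\Ah$, so that $A\otimes L^*$ and
$\delta(B)$ generate $A\otimes\Lh$.

(iv) Here $\delta$ extends the inclusion of $\Lambda'$. So
$\Lambda'\subset\Lambda$, and $U$ is the closure of $v(\Lambda')$.
Then $v(\Lambda)=U\cap A=v(\Lambda')$, whence $\Lambda=\Lambda'$.
\hfill$\square$

By (ii) and (iv), $J$ does not change when $L$ is enlarged.

We return to $X$. Fix a finite unramified extension $L/K$ such that
$G_L$ fixes all the $T^i_q$. Put $E=F^0H/F^2H$, $B=\gr^0H$ and
$$A=\{x\in T^1_{j-1}\otimes\bQ\ :\
c_\ell(x)\in(\gr^1H_\ell)(-1)\ \mbox{ for all }\ell\}.$$
By Proposition 2, this modifies $T^1_{j-1}/tors$ at finitely many
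primes only. So $A$ is a $G$-module, free of rank $h^{j,j-1}$, with
$\Ah(1)=\gr^1H$. We thus have a sequence (\ref{ext}).

\begin{lemma}
For this sequence, $\nu$ is injective with finite cokernel.
\end{lemma}

{\bf Proof}: Write $\nu=\prod\nu_\ell$. By (B), the modules $B$ and
$\Ah$ have the same rank. So it is enough to show that every
$\nu_\ell$ is injective and that almost all are surjective.

Let $\ell\ne p$. On the inertia group, the Kummer cocycle of $x$ is
$v(x)t_\ell$, where $t_\ell$ is the tame character. Thus $\nu_\ell$ is
the map induced by the monodromy operator, which by (A) is
$N:T^{-1}_j\otimes\bQl\to T^1_{j-1}\otimes\bQl$, up to sign. By (B)
and Proposition 2, $\nu_\ell$ is injective, and it is surjective for
almost all $\ell$.

Let $\ell=p$, and work over $L$. The functor $D_{st}$ is exact on
semi-stable representations, and $D_{st}(\gr^rV_p)$ has slope $-r$.
By (D), the map
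$$N:D_{st}(\gr^0V_p)\to D_{st}(\gr^1V_p)$$
therefore becomes, after extension of scalars, the monodromy from the
part of slope $j$ in $D^{2j-1}$ to the part of slope $j-1$. It is
injective by (\ref{slope}), (A) and (B). Now suppose that
$\nu_p(b)=0$. The inverse image of $\bQp b$ in $F^0V_p/F^2V_p$ is then
an extension given by Kummer classes of units, so it is crystalline.
Hence $N$ kills $D_{st}(\bQp b)$, which forces $b=0$. \hfill$\square$

\begin{definition}
The $j$-th intermediate Jacobian of $X$ is
$$J^j(X)=(A\otimes\bG_m)\,/\,\ker\,[A\otimes L^*\to H^1(L,F^0H/F^2H)].$$
\end{definition}

Proposition 3 and Lemma 4 prove Theorem 1 a).

\begin{remark}\rm
\begin{itemize}
\item[(i)] The torus of [RX2] has cocharacter group $T^1_{j-1}/tors$,
which is commensurable with $A$. Its periods are by construction
values of $\delta$, up to a nonzero integer factor. So its period
lattice is commensurable with $\Lambda=\delta(B)\cap(A\otimes L^*)$,
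and the two tori are isogenous.
\item[(ii)] Each of (C) and (D) relates $\gr^rV_p$ to the special
fibre. We did not need to know that they do so compatibly.
\end{itemize}
\end{remark}

\section{The Abel-Jacobi Mapping}

Put $V=V_p$, so that $F^0V/F^2V$ is the rational $p$-adic Tate module
of $J=J^j(X)$. We show that the points of $J$ are the classes coming
from $\gr^1V$, and that the classes of cycles come from $F^1V$.

\begin{lemma}
The Kummer map identifies $J(K)\otimes\bQ$ with the image of
$H^1(K,\gr^1V)$ in $H^1(K,F^0V/F^2V)$.
\end{lemma}

{\bf Proof}: The pro-$p$ group $A\otimes(1+\pi\cO_L)$ has finite index
in $J(L)$. So when we tensor Proposition 3(iii) with $\bQ$, only the
factor at $p$ survives. This proves the statement over $L$. Now take
$\Gal(L/K)$-invariants, which is exact on $\bQ$-vector spaces.
\hfill$\square$

The following result holds for every smooth projective variety over
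$K$. It goes back to [Fa]; see ([NN], Theorem B) for a proof of a
stronger statement.

\begin{theorem}[Faltings]
For $z\in CH^j(X)_{hom}$, the extension of $\bQp$ by $V$ with class
$cl(z)$ is a de Rham representation.
\end{theorem}

\begin{lemma}
The class of a de Rham extension $0\to V\to\cE\to\bQp\to0$ lies in the
image of $H^1(K,F^1V)$.
\end{lemma}

{\bf Proof}: We must show that the class vanishes in $H^1(K,V/F^1V)$,
and we may check this over $L$. We construct, for each $r\le1$, a
$G_L$-stable subspace $\cE_r\subset\cE$ that maps onto $\bQp$ and
meets $V$ in $F^rV$. For $r\ll0$ take $\cE_r=\cE$. Given $\cE_r$ with
$r\le0$, the subquotient $\cE_r/F^{r+1}V$ is a de Rham extension of
$\bQp$ by $\gr^rV$, and a splitting of it provides $\cE_{r+1}$.

For $r<0$ it splits by \S 1.1. For $r=0$ it is unramified, so its
class is $\chi\cup b$, where $b\in\gr^0V$ and $\chi:G_L\to\bQp$ is the
unramified character taking Frobenius to 1. This class lifts to
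$H^1(L,F^0V/F^2V)$, so its coboundary $\pm\chi\cup\delta(b)$ vanishes
in
$$H^2(L,A\otimes\bQp(1))=A\otimes\bQp .$$
The invariant of $\chi\cup x$ is $\pm v(x)$ ([Se], Ch.\ XIV, \S 1).
Hence $\nu_p(b)=0$, and $b=0$ by Lemma 4. \hfill$\square$

Since $V/F^0V$ has no nonzero invariants, $H^1(K,F^0V)$ is a subspace
of $H^1(K,V)$. By Theorem 8 and Lemma 9, $cl(z)$ lies in this
subspace, and its image in $H^1(K,F^0V/F^2V)$ comes from
$H^1(K,\gr^1V)$. Lemma 7 now allows the following definition, and
Theorem 1 b) follows.

\begin{definition}
The Abel-Jacobi image $\alpha_j(z)$ is the element of
$J^j(X)(K)\otimes\bQ$ whose Kummer class is the image of $cl(z)$ in
$H^1(K,F^0V/F^2V)$.
\end{definition}

The definition in [RX2] uses all primes, but it gives the same map,
because $H^1(K,F^0V_\ell/F^2V_\ell)=0$ for $\ell\ne p$. Indeed, over
$L$ both connecting maps
$H^i(\gr^0V_\ell)\to H^{i+1}(\gr^1V_\ell)$, $i=0,1$, are the bijection
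$\pm\nu_\ell\otimes\bQ$.

\section{The Picard and Albanese Varieties}

\subsection{Reduction to cocharacter groups}

Let $P=\Pic^0(X)$ and $j=1$, or let $P=\Alb(X)$ and $j=d$. In both
cases $T(P)=H$. The groups $C^{2r-1}_{j-r}$ vanish unless $r=0$ or
$1$, so $H=E$. By Lemma 4, inertia acts unipotently on $V_\ell$ for
$\ell\ne p$, with monodromy of rank $\dim P$. Hence $P$ has purely
toric reduction ([SGA7], Exp.\ IX, \S\S 2--3), and it is an analytic
torus
$$P=(A_P\otimes\bG_m)/\Lambda_P$$
over $K$ ([Ray1]; [BX], \S 1). As $F^\bullet$ is intrinsic,
(\ref{tate}) shows that $A_P\otimes\Zh=\Ah$ inside $H(-1)$.

It suffices to prove that $A_P=A$. Proposition 3 then gives
$J^j(X)=P$, compatibly with the Tate modules. Moreover, $cl(z)$ is the
Kummer class of the classical Abel-Jacobi image of $z$ in $P(K)$. For
divisors this comes from the Kummer sequence on $X$, and for
zero-cycles it is proved in ([R], Appendix). So $\alpha_j$ is then the
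classical map.

The groups $A$ and $A_P$ have the same rank, and each is the
intersection of its $\bQ$-span with $\Ah$. So we only need an
inclusion between $A\otimes\bQ$ and $A_P\otimes\bQ$. We use two
properties of the maps $c_\ell$ for $r=1$. Sign conventions in the
literature affect these maps by a sign depending only on $j$ and on
whether $\ell=p$; we take the signs for which the following holds as
written.

\begin{lemma}
\begin{itemize}
\item[(i)] Let $a\in T^1_0$ be given by a cocycle of locally constant
functions $a_{hi}:\Yb_h\cap\Yb_i\to\bZ$. Glue the trivial
$\bZ/\ell^n$-torsors on the $\Yb_i$ by the $a_{hi}$. Then $c_\ell(a)$
is the image of their class under the specialization map
$H^1(\Yb,\bZl)\to H^1(\Xb,\bZl)$.
\item[(ii)] Let $\cL$ be a line bundle on $\cX$. Under the $c_\ell$,
the map $T^1_{j-1}\to T^1_j$ given by intersection with $c_1(\cL)$
corresponds to cup product with $c_1(\cL)$.
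\end{itemize}
\end{lemma}

{\bf Proof}: (i) The row $m=0$ in (A) comes from the \v{C}ech
resolution of the constant sheaf on $\Yb$ by the strata. Its edge map
is thus the composite of $T^1_0\to H^1(\Yb,\bZl)$ with the natural map
to $H^1(\Xb,\bZl)$, or to $D^1$ if $\ell=p$. In the latter case
$W\omega^0_{\log}=\bZp$, and for $q=0$ the first identification in (C)
is given by the specialization map.

(ii) For $\ell\ne p$, the class $c_1(\cL)\in H^2(\Yb,\bZl(1))$ acts on
the spectral sequence of any filtered complex on $\Yb$. On the
$E_1$-terms of (A) it acts through its restrictions to the strata.

For $\ell=p$, represent $\cL$ by a cocycle of units $u$ on $\cX$. On
the sheaves of vanishing cycles, $c_1(\cL)$ acts through the symbols
$\{u\}$, which (C) turns into the forms $d\log u$. Multiplication by
$d\log u$ commutes with the maps from $W\omega_{\log}$ to the de
Rham-Witt complex, and from there to the filtered complex of [Mo] that
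defines (A). As $d\log u$ has no poles, it preserves the weight
filtration and commutes with the residue maps to the strata. On each
stratum the cocycle $d\log u$ represents the crystalline class of
$\cL$. \hfill$\square$

\subsection{The Picard variety}

We work with Berkovich spaces over $\bCp$. The map
$A_P\otimes\bG_m\to P$ is a topological covering. An algebraic torus
is contractible ([Ber], Ch.\ 6), and its invertible analytic functions
are constant multiples of characters. It follows that
\begin{itemize}
\item[$(*)$] an analytic map from an algebraic torus to $P$ that
preserves the origin lifts to a homomorphism into $A_P\otimes\bG_m$.
\end{itemize}

Let $P=\Pic^0(X)$, and let $a$ be as in Lemma 11(i). The inverse
images $U_i$ of the $\Yb_i$ under reduction form an open cover of $X$,
and the $a_{hi}$ define a $\bZ$-valued cocycle on this cover. If $t$
is the coordinate of $\bG_m$, the cocycle $t^{a_{hi}}$ defines an
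analytic line bundle on $X\times\bG_m$, trivial at $t=1$. It is
algebraic over each affinoid of $\bG_m$ by relative GAGA [Ko], so it
gives an analytic map $f:\bG_m\to P$. By $(*)$, $f$ lifts to a
cocharacter $a'\in A_P$.

A trivialization of a finite \'etale torsor along $\Yb_i$ extends
uniquely to $U_i$. So the torsors on $\Xb$ in Lemma 11(i) are given by
the same cocycle $a_{hi}$ on the $U_i$. For $\zeta\in\mu_{\ell^n}$,
this says that
$$f(\zeta)=c_\ell(a)\otimes\zeta\quad\mbox{in}\quad
P[\ell^n]=H^1(\Xb,\mu_{\ell^n}).$$
Thus $c_\ell(a)=a'$ for every $\ell$. Hence
$A\otimes\bQ\subset A_P\otimes\bQ$, as required.

\subsection{The Albanese variety}

Choose a very ample line bundle on $X$. It extends to a line bundle
$\cL$ on the regular scheme $\cX$. Let $C\subset X$ be a smooth curve
cut out by $d-1$ hyperplanes, and consider
$$w:\Pic^0(X)\to\Pic^0(C)=\Alb(C)\to\Alb(X).$$
On Tate modules, $w$ is cup product with $c_1(\cL)^{d-1}$, so it is an
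isogeny by the hard Lefschetz theorem. By $(*)$, it maps
$A_{\Pic^0(X)}\otimes\bQ$ onto $A_{\Alb(X)}\otimes\bQ$. The first of
these spaces is $T^1_0\otimes\bQ$ by \S 4.2, and $w$ maps it into
$T^1_{d-1}\otimes\bQ$ by Lemma 11(ii). Therefore
$A_{\Alb(X)}\otimes\bQ\subset A\otimes\bQ$ for $j=d$. This finishes
the proof of Theorem 1. \hfill$\square$

\begin{remark}\rm
Comparing Tate modules alone would not have been enough. For
$M\in M_2(\bZp)$, let $J_M$ be the quotient of $\bG_m^2$ over $\bQp$
by the lattice
$$\{p^{\lambda}\exp(2pM\lambda)\ :\ \lambda\in\bZ^2\},$$
where powers and exponentials are taken coordinatewise. By
(\ref{tate}), the Galois module $T(J_M)$ depends only on the conjugacy
class of $M$ under $GL_2(\bZp)$. An isogeny $J_M\to J_{M'}$ lifts to
an integer matrix $g$ with $\det g\ne0$, and comparing the lattices
gives $gM=M'g$. A nonscalar $M$ has uncountably many conjugates under
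$GL_2(\bZp)$, but only countably many under $GL_2(\bQ)$. So
uncountably many isogeny classes of analytic tori share one Tate
module. The same difference between $\bQ$ and $\bQp$ underlies the
counterexamples of Gregory and Liedtke [GL] to the $p$-adic Tate
conjecture.
\end{remark}

\centerline{\bf References}

\begin{itemize}
\item[{\bf [Ber]}] V. Berkovich, {\it Spectral theory and analytic
geometry over non-Archimedean fields}, Amer. Math. Soc., 1990.

\item[{\bf [BGS]}] S. Bloch, H. Gillet and C. Soul\'e, Algebraic
cycles on degenerate fibers, in {\it Arithmetic geometry (Cortona,
1994)}, Cambridge Univ. Press, 1997, 45--69.

\item[{\bf [BK]}] S. Bloch and K. Kato, $L$-functions and Tamagawa
numbers of motives, in {\it The Grothendieck Festschrift I},
Birkh\"auser, 1990, 333--400.

\item[{\bf [BX]}] S. Bosch and X. Xarles, Component groups of N\'eron
models via rigid uniformization, Math. Ann. 306 (1996) 459--486.

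\item[{\bf [Fa]}] G. Faltings, Crystalline cohomology and $p$-adic
Galois representations, in {\it Algebraic analysis, geometry and
number theory}, Johns Hopkins Univ. Press, 1989, 25--80.

\item[{\bf [Fl]}] M. Flach, A generalisation of the Cassels-Tate
pairing, J. reine angew. Math. 412 (1990) 113--127.

\item[{\bf [Ga]}] O. Gabber, Sur la torsion dans la cohomologie
$\ell$-adique d'une vari\'et\'e, C. R. Acad. Sci. Paris 297 (1983)
179--182.

\item[{\bf [Gr]}] R. Greenberg, Iwasawa theory for $p$-adic
representations, Adv. Stud. Pure Math. 17 (1989) 97--137.

\item[{\bf [GL]}] O. Gregory and C. Liedtke, $p$-adic Tate conjectures
and abeloid varieties, Doc. Math. 24 (2019); arXiv:1903.05630.

\item[{\bf [GN]}] F. Guill\'en and V. Navarro Aznar, Sur le
th\'eor\`eme local des cycles invariants, Duke Math. J. 61 (1990)
133--155.

\item[{\bf [HL]}] U. Hartl and W. L\"utkebohmert, On rigid-analytic
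Picard varieties, J. reine angew. Math. 528 (2000) 101--148.

\item[{\bf [H]}] O. Hyodo, A note on $p$-adic \'etale cohomology in
the semi-stable reduction case, Invent. Math. 91 (1988) 543--557.

\item[{\bf [I]}] L. Illusie, R\'eduction semi-stable ordinaire,
cohomologie \'etale $p$-adique et cohomologie de de Rham, d'apr\`es
Bloch-Kato et Hyodo, Ast\'erisque 223 (1994) 209--220.

\item[{\bf [Ko]}] U. K\"opf, \"Uber eigentliche Familien algebraischer
Variet\"aten \"uber affinoiden R\"aumen, Schriftenreihe Math. Inst.
Univ. M\"unster (2) 7, 1974.

\item[{\bf [Mo]}] A. Mokrane, La suite spectrale des poids en
cohomologie de Hyodo-Kato, Duke Math. J. 72 (1993) 301--337.

\item[{\bf [Na]}] Y. Nakkajima, $p$-adic weight spectral sequences of
log varieties, J. Math. Sci. Univ. Tokyo 12 (2005) 513--661.

\item[{\bf [NN]}] J. Nekov\'a\v{r} and W. Nizio{\l}, Syntomic
cohomology and $p$-adic regulators for varieties over $p$-adic fields,
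Algebra Number Theory 10 (2016) 1695--1790.

\item[{\bf [Po]}] J. Pottharst, Triangulordinary Selmer groups,
arXiv:0805.2572.

\item[{\bf [RZ]}] M. Rapoport and Th. Zink, \"Uber die lokale
Zetafunktion von Shimuravariet\"aten, Invent. Math. 68 (1982) 21--101.

\item[{\bf [R]}] W. Raskind, Higher $\ell$-adic Abel-Jacobi mappings
and filtrations on Chow groups, Duke Math. J. 78 (1995) 33--57.

\item[{\bf [RX1]}] W. Raskind and X. Xarles, On the \'etale cohomology
of algebraic varieties with totally degenerate reduction over $p$-adic
fields, J. Math. Sci. Univ. Tokyo 14 (2007); arXiv:math/0306123.

\item[{\bf [RX2]}] W. Raskind and X. Xarles, On $p$-adic intermediate
Jacobians, Trans. Amer. Math. Soc. 359 (2007); arXiv:math/0601401,
whose numbering we follow.

\item[{\bf [Ray1]}] M. Raynaud, Vari\'et\'es ab\'eliennes et
g\'eom\'etrie rigide, Actes du Congr\`es International des
Math\'ematiciens (Nice, 1970), Tome I, 473--477.

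\item[{\bf [Ray2]}] M. Raynaud, 1-motifs et monodromie
g\'eom\'etrique, Ast\'erisque 223 (1994) 295--319.

\item[{\bf [Sa]}] T. Saito, Weight spectral sequences and independence
of $\ell$, J. Inst. Math. Jussieu 2 (2003) 583--634.

\item[{\bf [Se]}] J.-P. Serre, {\it Corps locaux}, Hermann, 1962.

\item[{\bf [SGA7]}] A. Grothendieck, {\it Groupes de monodromie en
g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. 288, Springer,
1972.

\item[{\bf [Tsu]}] T. Tsuji, $p$-adic \'etale cohomology and
crystalline cohomology in the semi-stable reduction case, Invent.
Math. 137 (1999) 233--411.
\end{itemize}

\end{document}
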